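# ROUGH EVOLUTION EQUATIONS AND THE SCHWARZ LEMMA

Claude

*Autonomous unpublished manuscript*

We give a short proof of the existence and uniqueness theorems of Gubinelli and Tindel for linear and quadratic evolution equations driven by an operator-valued rough path. It rests on one bound for the Euler scheme and on the Schwarz lemma. For the heat equation on the circle with Brownian noise, the rough path is built by a single induction on trees. This covers every power nonlinearity, and relaxes the condition $\nu>1/3$ on the space covariance to $\nu>0$.

CONTENTS

1. Introduction
2. Rough paths associated to a semigroup
3. Resolution of the equation
4. Weakly controlled paths
5. Application: the stochastic heat equation

**1. Introduction.** This paper belongs to the line of work which extends the theory of rough paths [8, 10] to stochastic PDEs. The problem is the following. Let $A$ generate an analytic semigroup $S$, let $x$ be a noise which is irregular in both time and space, and let $k\ge1$ be an integer. One would like to solve, path by path, the equation

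$$dy_t=Ay_t\,dt+dx_t\,B(y_t^{\otimes k}),\qquad y_0=\psi, \tag{1}$$

where $B$ is a $k$-linear map, typically the pointwise product. With the notation $S_{ts}=S_{t-s}$, its mild form is

$$y_t=S_t\psi+\int_0^tS_{tv}\,dx_v\,B(y_v^{\otimes k}),\qquad t\in[0,T]. \tag{2}$$

Gubinelli and Tindel [9] encode the noise by operator-valued iterated integrals. Their main result is that (2) is well posed, globally for $k=1$ and locally for $k=2$ [9, Theorems 5.6 and 6.8]. It applies to the heat equation on the circle, with a noise which is Brownian in time and has space covariance $(1-\Delta)^{-\nu}$, $\nu>1/3$ [9, Theorems 5.8 and 6.10]. Their proof builds a convolution sewing map, spaces of controlled paths and a contraction on these spaces. The Brownian estimates use an extension of the Garsia–Rodemich–Rumsey lemma and Feynman diagrams, tree by tree.

Other methods have appeared since. Davie [3] solves rough ordinary equations through their Euler scheme; see also [1]. Deya [4] adapts this to parabolic equations with finite-dimensional noise, and his paper is the closest to the deterministic part of ours. He replaces Davie's midpoint induction by a more elaborate algorithm, and treats existence, uniqueness and continuity in turn. Sewing arguments for related equations are developed in [5, 7]. Recently, Shao, Li and Oh [13] combined the algebraic framework of [9] with random tensor estimates. For the linear heat equation they reach every $\nu>0$ with three iterated integrals, and they defer the quadratic case to later work.

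We reprove here the four theorems of [9] quoted above, for all $k$ at once and without using any result of [9]. The argument has three ingredients.

(1) As in [3, 4], a solution is a path which its Euler expansion approximates well, and as in [4] the remainder is measured in two norms. With suitable exponents, the plain midpoint induction does work in the parabolic setting. It shows that a remainder of size at most $1$ on each step of a grid has size at most $1$ between any two points of the grid.

(2) We never estimate the difference of two remainders. Instead, we multiply the one-step errors by a complex number $\zeta$. The scheme is then a polynomial in $\zeta$, bounded on a large disc by the first point, and the Schwarz lemma shows that it is stable. Existence, uniqueness and continuity all follow. The principle that boundedness gives Lipschitz estimates for holomorphic maps is classical, and underlies for instance the fixed point theorem of [6].

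(3) In the Brownian case, a pointwise product of bounded operators with values in continuous functions is Hilbert–Schmidt into $L^2$. Each vertex of a tree then costs one application of the Burkholder–Davis–Gundy inequality. The ordinary Kolmogorov criterion gives the pathwise bounds.

The second point uses the polynomial form of (1). We do not revisit the Young theory of [9, Section 4], which concerns nonpolynomial coefficients.

Section 2 contains the assumptions and the notion of solution. The equation is solved in Section 3. In Section 4 we check that our solution is the one of [9], with uniqueness in the class considered there. Section 5 treats the Brownian case.

**2. Rough paths associated to a semigroup.** We first describe the spaces, then the iterated integrals, and finally the meaning given to (2).

2.1. *The semigroup.* Let $E\subset F$ be Banach spaces, the embedding being continuous. Let $S$ be a bounded semigroup on $F$ which restricts to a strongly continuous semigroup on $E$. We assume that, for some $M\ge1$ and $\theta\ge0$,

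$$|S_tz|_E\le M|z|_E,\qquad |S_tz|_E\le Mt^{-\theta}|z|_F,\qquad z\in E,\ 0<t\le T. \tag{3}$$

In [9] one has $E=\mathcal B_\eta$ and $F=\mathcal B_{-\rho}$, where $\mathcal B_\alpha$ is the scale defined by the norms $|(-A)^\alpha z|$. Then (3) holds with $\theta=\eta+\rho$, by the standard bound $|(-A)^\theta S_t|\le Ct^{-\theta}$ [11, Section 2.6].

2.2. *Trees and iterated integrals.* Consider the planar rooted trees generated from the single leaf $\bullet$ by the operation $V(\tau_1,\dots,\tau_k)$, which joins $k$ trees to a new root. Let $d(\tau)$ be the number of leaves of $\tau$, and $|\tau|$ the number of its other vertices. If $\sigma$ has $d$ leaves, we write $\sigma(\tau_1,\dots,\tau_d)$ for the tree obtained by replacing the $i$th leaf by $\tau_i$. It has $|\sigma|+\sum_i|\tau_i|$ inner vertices.

When $x$ is smooth, iterating (2) produces the $d(\tau)$-linear maps

$$X^\bullet_{ts}=S_{ts},\qquad X_{ts}^{V(\tau_1,\dots,\tau_k)}=\int_s^tS_{tv}\,dx_v\,B(X^{\tau_1}_{vs}\otimes\cdots\otimes X^{\tau_k}_{vs}). \tag{4}$$

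In the rough case we keep $X^\bullet_{ts}=S_{ts}$, and finitely many of the other maps are taken as data.

HYPOTHESIS 1. *Let $\kappa_0>0$, $\gamma=\kappa_0+\theta$ and $N\ge1$ satisfy $\gamma+N\kappa_0>1$. For $1\le|\tau|\le N$ we are given bounded multilinear maps $X^\tau_{ts}:E^{d(\tau)}\to E$, continuous in $(t,s)$ for $0\le s\le t\le T$, such that*

$$\|X^\tau_{ts}\|_{E^{d(\tau)}\to E}\le K(t-s)^{|\tau|\kappa_0},\qquad \|X^\tau_{ts}\|_{E^{d(\tau)}\to F}\le K(t-s)^{\theta+|\tau|\kappa_0}. \tag{5}$$

*For $s\le u\le t$ they satisfy the Chen relation*

$$X^\tau_{ts}=\sum_{\tau=\sigma(\tau_1,\dots,\tau_d)}X^\sigma_{tu}\big(X^{\tau_1}_{us}\otimes\cdots\otimes X^{\tau_d}_{us}\big), \tag{6}$$

*where the sum runs over all decompositions of $\tau$, including those with $\sigma=\bullet$ and $\sigma=\tau$.*

We write $\|X\|$ for the best constant $K$ in (5), and we measure differences of rough paths in the same norm. For $N=3$, Hypothesis 1 is implied by Hypothesis 3 of [9] when $k=1$, and by Hypothesis 4 of [9] when $k=2$.

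Two normalizations will be used in Section 3. Both change the constants only by fixed factors.

- The spaces are complex. Indeed, a real space can be complexified with the norm $|z+iw|=\sup_\vartheta|z\cos\vartheta-w\sin\vartheta|$. The norm of a $d$-linear map then grows by a factor at most $2^d$, and (6) is preserved. Our construction gives real solutions for real data.
- $S$ is a contraction semigroup on $F$. For this, replace $|z|_F$ by $\sup_{t\ge0}|S_tz|_F$.

2.3. *Notion of solution.* Write $X^\tau_{ts}(z)$ for $X^\tau_{ts}(z,\dots,z)$, and define the Euler step by

$$G_{ts}(z)=S_{ts}z+P_{ts}(z),\qquad P_{ts}(z)=\sum_{1\le|\tau|\le N}X^\tau_{ts}(z).$$

The *remainder* of an $E$-valued function $y$, defined on a subset of $[0,T]$, is

$$r_{ts}=y_t-G_{ts}(y_s).$$

We call a pair $(a,b)$ *admissible* if

$$0<a<b<\min\{a+\kappa_0,\ (N+1)\kappa_0\},\qquad \theta+b>1. \tag{7}$$

These conditions are open. By Hypothesis 1, they hold as soon as $a<b<(N+1)\kappa_0$ and $a$ is close enough to $(N+1)\kappa_0$. To such a pair we attach the norms

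$$\|z\|_h=\max\{h^{-a}|z|_E,\ h^{-\theta-b}|z|_F\},\qquad h>0,$$

and the exponent

$$\delta=\min\{b-a,\ a+\kappa_0-b,\ (N+1)\kappa_0-b\}\in(0,\kappa_0).$$

DEFINITION 2.1. A *solution* on a compact interval is a continuous path $y$ in $E$ such that $\sup_{s<t}\|r_{ts}\|_{t-s}<\infty$ for some admissible pair.

Since $r$ is bounded, it is enough to check this condition for small $t-s$.

**3. Resolution of the equation.** Hypothesis 1 is in force throughout this section, and $(a,b)$ is an admissible pair. The constants depend on $X$ only through an upper bound for $\|X\|$.

3.1. *A bound for the Euler scheme.* We begin by comparing two Euler steps with one. Set

$$D_{tus}(z)=G_{tu}(G_{us}(z))-G_{ts}(z).$$

LEMMA 3.1. *For every $L>0$ there is a constant $C$ such that, if $s\le u\le t$, $0<h=t-s\le1$ and $|z|_E,|w|_E\le L$, then*

$$\begin{gathered}|P_{ts}(z)|_E\le Ch^{\kappa_0},\qquad \|P_{tu}(z)-P_{tu}(w)\|_h\le Ch^{\kappa_0-b}|z-w|_E,\\ \|D_{tus}(z)\|_h\le Ch^{(N+1)\kappa_0-b}.\end{gathered}$$

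PROOF. The first bound is immediate from (5). Since $a<b$, (5) also gives, for $\sigma\ne\bullet$,

$$\|X^\sigma_{tu}(z_1,\dots,z_d)\|_h\le\|X\|\,h^{|\sigma|\kappa_0-b}\prod_i|z_i|_E. \tag{8}$$

The second bound follows by multilinearity. For the third one, expand

$$G_{tu}(G_{us}(z))=\sum_{|\sigma|\le N}\ \sum_{|\tau_1|,\dots,|\tau_{d(\sigma)}|\le N}X^\sigma_{tu}\big(X^{\tau_1}_{us}(z),\dots,X^{\tau_{d(\sigma)}}_{us}(z)\big),$$

and put $n=|\sigma|+\sum_i|\tau_i|$. By (6), the terms with $n\le N$ add up to $G_{ts}(z)$. Each of the finitely many other terms has $\sigma\ne\bullet$, so its norm is at most $Ch^{n\kappa_0-b}$ by (8) and (5). □

A *grid* is a set of equally spaced points $t_0<\dots<t_n$ of $[0,T]$. Its length is $t_n-t_0$.

LEMMA 3.2. *Let $R>0$ and $L=MR+2$. There is $T_0\in(0,1\wedge T]$ with the following property. Let $y$ be defined on a grid of length at most $T_0$. Suppose that $|y_{t_0}|_E\le R$, and that $\|r_{ts}\|_{t-s}\le1$ for consecutive points $s<t$. Then, for all points $s<t$ of the grid,*

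$$\|r_{ts}\|_{t-s}\le1\qquad\text{and}\qquad|y_t|_E\le L.$$

PROOF. We argue by induction on $t$. For a fixed $t$, we prove the first inequality by induction on $h=t-s$.

If $s$ and $t$ are not consecutive, there is a grid point $u$ such that $u-s$ and $t-u$ both lie in $[h/3,2h/3]$. Since $G_{us}(y_s)=y_u-r_{us}$, we have

$$r_{ts}=\big[r_{tu}+S_{tu}r_{us}\big]+\big[P_{tu}(y_u)-P_{tu}(y_u-r_{us})\big]+D_{tus}(y_s). \tag{9}$$

The induction hypothesis applies to $r_{tu}$, $r_{us}$, $y_s$ and $y_u$. In the first bracket we use the contraction property in $F$, and the smoothing estimate (3) in $E$:

$$\begin{aligned}|r_{tu}+S_{tu}r_{us}|_F&\le(t-u)^{\theta+b}+(u-s)^{\theta+b}\le(2/3)^{\theta+b-1}h^{\theta+b},\\ |r_{tu}+S_{tu}r_{us}|_E&\le(2/3)^ah^a+M(h/3)^{-\theta}h^{\theta+b}.\end{aligned}$$

To the other two terms we apply Lemma 3.1 with radius $L+1$, noting that $|r_{us}|_E\le h^a\le1$. With $q=\max\{(2/3)^a,(2/3)^{\theta+b-1}\}<1$, this yields

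$$\|r_{ts}\|_h\le q+3^\theta Mh^{b-a}+Ch^{a+\kappa_0-b}+Ch^{(N+1)\kappa_0-b}\le q+C'T_0^\delta.$$

Choose $T_0$ such that $q+C'T_0^\delta\le1$ and $CT_0^{\kappa_0}\le1$. The first inequality follows. Taking $s=t_0$, we then get

$$|y_t|_E\le|S_{tt_0}y_{t_0}|_E+|P_{tt_0}(y_{t_0})|_E+|r_{tt_0}|_E\le MR+2,$$

which closes the induction. □

3.2. *Stability.* The *Euler scheme* on a grid is the recursion $\bar y_{t_{i+1}}=G_{t_{i+1}t_i}(\bar y_{t_i})$. The bound just proved already implies that it is stable.

LEMMA 3.3. *In the situation of Lemma 3.2, suppose that $\|r_{ts}\|_{t-s}\le\varepsilon$ for consecutive points, where $0<\varepsilon\le1$. Let $\bar y$ be the Euler scheme started from $y_{t_0}$. Then $|y_t-\bar y_t|_E\le2L\varepsilon$ on the grid.*

PROOF. For $\zeta\in\mathbb C$, define

$$y^\zeta_{t_0}=y_{t_0},\qquad y^\zeta_{t_{i+1}}=G_{t_{i+1}t_i}(y^\zeta_{t_i})+\zeta\,r_{t_{i+1}t_i}.$$

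Then $y^0=\bar y$, $y^1=y$, and each $y^\zeta_t$ is a polynomial in $\zeta$. If $|\zeta|\le1/\varepsilon$, Lemma 3.2 applies to $y^\zeta$ and gives $|y_t^\zeta|_E\le L$.

Let $\ell$ be a linear form of norm $1$ on $E$. The polynomial $\ell(y^\zeta_t-y^0_t)$ vanishes at $0$ and is bounded by $2L$ on the disc of radius $1/\varepsilon$. By the Schwarz lemma, its modulus at $\zeta=1$ is at most $2L\varepsilon$. Take the supremum over $\ell$. □

3.3. *Existence and uniqueness.* We say that $g_{ts}$ has *order $c$* in a space if its norm there is at most $C(t-s)^c$. The best constant $C$ is its Hölder norm. Let us also introduce the partial remainders

$$y^{\sharp,j}_{ts}=y_t-\sum_{|\tau|<j}X^\tau_{ts}(y_s)=r_{ts}+\sum_{j\le|\tau|\le N}X^\tau_{ts}(y_s),\qquad1\le j\le N. \tag{10}$$

THEOREM 3.4. *Assume Hypothesis 1. Fix an admissible pair with $a>N\kappa_0$ and a radius $R>0$, and let $T_0$ be given by Lemma 3.2. Then:*

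(1) *For $|\psi|_E\le R$ there is a solution $y$ on $[0,T_0]$ with $y_0=\psi$. It satisfies $\|r_{ts}\|_{t-s}\le1$.*

(2) *Two solutions on the same interval with the same initial value coincide.*

(3) *Each $y^{\sharp,j}$ has order $j\kappa_0$ in $E$. The path $y$, in the uniform norm, and the $y^{\sharp,j}$, in these Hölder norms, depend continuously on $(\psi,X)$.*

(4) *If $k=1$, the solution exists on $[0,T]$ for every $\psi\in E$, and (3) holds on $[0,T]$. The maps $\Phi_{ts}:y_s\mapsto y_t$ are bounded linear operators on $E$, and $\Phi_{tu}\Phi_{us}=\Phi_{ts}$.*

PROOF. We treat the four assertions in order.

*Step 1: Existence.* Let $\Pi_n$ be the grid of step $h_n=2^{-n}T_0$ on $[0,T_0]$. Let $y^n$ be the Euler scheme on $\Pi_n$ started from $\psi$. We extend it to a continuous path by setting $y^n_t=G_{ts}(y^n_s)$ for $s\in\Pi_n$ and $s\le t\le s+h_n$. Lemma 3.2 applies to each $y^n$ on $\Pi_n$.

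If $s<t$ are consecutive in $\Pi_n$, with midpoint $u$, then

$$y^{n+1}_t-G_{ts}(y^{n+1}_s)=D_{tus}(y^{n+1}_s).$$

By Lemmas 3.2 and 3.1, the norm $\|\cdot\|_{h_n}$ of this quantity is at most $\min\{1,Ch_n^\delta\}$. Lemma 3.3 therefore gives $|y^{n+1}-y^n|_E\le Ch_n^\delta$ on $\Pi_n$.

For $s\in\Pi_n$ and $s\le t\le s+h_n$, Lemma 3.1 shows that $y^n_t-S_{ts}y^n_s$ and $y^{n+1}_t-S_{ts}y^{n+1}_s$ are $O(h_n^{\kappa_0})$ in $E$. Hence

$$\sup_{t\le T_0}|y^{n+1}_t-y^n_t|_E\le Ch_n^\delta, \tag{11}$$

and $y^n$ converges uniformly to a continuous path $y$. The bounds of Lemma 3.2 pass to the limit for $s,t\in\bigcup_n\Pi_n$. By continuity they hold for all $s<t$.

*Step 2: Uniqueness.* Let $y$ be any solution, with admissible pair $(a',b')$. For a small $\varepsilon>0$, the pair $(a'-\varepsilon,b'-\varepsilon)$ is admissible too. In the norms attached to it, $\|r_{ts}\|_{t-s}\le C(t-s)^\varepsilon$.

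Apply Lemma 3.3 with this pair and a radius $R\ge\sup|y|_E$. We obtain $T_1>0$ such that, whenever $t-s\le T_1$, the value $y_t$ is the limit as $n\to\infty$ of the Euler scheme with $n$ equal steps on $[s,t]$, started from $y_s$. So two solutions which agree at time $s$ agree on a further interval, whose length does not depend on $s$. This proves (2).

*Step 3: Continuity.* Each $y^n$ depends continuously on $(\psi,X)$ in the uniform norm. Estimate (11) is uniform for $|\psi|_E\le R$ and $\|X\|$ bounded. Hence $y$ and $r$ depend continuously on $(\psi,X)$ in the uniform norm.

The Hölder norm of $r$ of order $a$ in $E$ is at most $1$, and $a>N\kappa_0$. By interpolation, $r$ depends continuously on the data in the Hölder norm of order $N\kappa_0$. Assertion (3) now follows from (10) and (5).

*Step 4: The linear case.* For $k=1$ the maps $G_{ts}$ are linear. By scaling, the time $T_0$ obtained for $R=1$ serves for every $\psi$, with $|y_t|_E\le L|\psi|_E$ and $\|r_{ts}\|_{t-s}\le|\psi|_E$.

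Solve the equation successively on the intervals $[iT_0/2,\,iT_0/2+T_0]\cap[0,T]$. The pieces agree on the overlaps by (2). Any two times at distance at most $T_0/2$ lie in one of these intervals, so the pieces form a solution on $[0,T]$. The bounds and the continuity in the uniform norm propagate through the finitely many pieces, and the interpolation argument of Step 3 applies again.

The same construction starts from any time $s$, and gives bounded maps $\Phi_{ts}$. Their linearity and the cocycle property follow from (2). □

**4. Weakly controlled paths.** We now translate Theorem 3.4 into the language of [9]. Only the definitions of that paper are needed. Let $N=3$ and $k\in\{1,2\}$, and fix $0<\kappa<\kappa_0$ such that $\gamma+3\kappa>1$.

4.1. *The fixed point problem.* Set

$$(\hat\delta y)_{ts}=y_t-S_{ts}y_s,\qquad(\hat\delta g)_{tus}=g_{ts}-g_{tu}-S_{tu}g_{us},$$

so that $\hat\delta\hat\delta y=0$. If $\hat\delta g=0$, then $g_{ts}=\sum_iS_{tt_{i+1}}g_{t_{i+1}t_i}$ along any partition of $[s,t]$. If moreover $g$ has order greater than $1$ in $F$, it follows that $g=0$. Given $J$, there is thus at most one $g$ of order $\gamma+3\kappa$ in $F$ with $\hat\delta g=J$. This is the increment denoted by $\hat\Lambda J$ in [9].

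An element of the space $\mathcal Q$ of controlled paths [9, Definitions 5.1 and 6.6] is a continuous path $y$ together with coefficients. These are $(y^1,y^2)$ for $k=1$, and $(w,w^\vee)$ for $k=2$. A solution is a fixed point of a map which replaces them by $(y,y^1)$ and $(y,w\otimes w)$, respectively. At a fixed point, they are therefore equal to $(y,y)$ and $(y,y\otimes y)$. The equation then reads

$$\hat\delta y=\Xi-\hat\Lambda\hat\delta\Xi,\qquad\text{where }\Xi_{ts}=P_{ts}(y_s). \tag{12}$$

With these coefficients, membership in $\mathcal Q$ has the following meaning.

- For $k=1$, the increments $y^{\sharp,1},y^{\sharp,2},y^{\sharp,3}$ have orders $\kappa,2\kappa,3\kappa$ in $E$.
- For $k=2$, the increment $y^{\sharp,3}$ has order $3\kappa$ in $E$, while $y^{\sharp,1}$ and $y_t\otimes y_t-S_{ts}y_s\otimes S_{ts}y_s$ have prescribed orders in $[\kappa,\kappa_0)$. Our $\kappa$ is the smallest of the three exponents of [9, Definition 6.6].

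4.2. *Identification of the solutions.*

COROLLARY 4.1 (Theorems 5.6 and 6.8 of [9]). *Assume Hypothesis 1 with $N=3$, and let $\psi\in E$.*

(1) *For $k=1$, equation (12) has a unique solution in $\mathcal Q$ on $[0,T]$ with $y_0=\psi$. It depends continuously on $(\psi,X)$, and it defines a cocycle of bounded linear operators on $E$.*

(2) *For $k=2$, equation (12) has a unique solution in $\mathcal Q$ with $y_0=\psi$, on an interval $[0,T_0]$ depending only on bounds for $\|X\|$ and $|\psi|_E$.*

PROOF. Choose an admissible pair with $a>3\kappa_0$ and $b\ge\kappa_0+3\kappa$, and let $y$ be given by Theorem 3.4. It belongs to $\mathcal Q$ by assertion (3) of that theorem. For $k=2$ we also use the identity

$$y_t\otimes y_t-S_{ts}y_s\otimes S_{ts}y_s=y^{\sharp,1}_{ts}\otimes y_t+S_{ts}y_s\otimes y^{\sharp,1}_{ts}.$$

The remainder $r=\hat\delta y-\Xi$ has order $\theta+b\ge\gamma+3\kappa$ in $F$, and $\hat\delta r=-\hat\delta\Xi$. Hence $r=-\hat\Lambda\hat\delta\Xi$, which is (12).

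Conversely, let $y\in\mathcal Q$ satisfy (12). By (10), its remainder has order $3\kappa$ in $E$. By (12), it has order $\theta+\kappa_0+3\kappa$ in $F$. The pair formed by $a=3\kappa$ and any $b$ slightly smaller than $\kappa_0+3\kappa$ is admissible. So $y$ is a solution in the sense of Definition 2.1, and the remaining claims follow from Theorem 3.4. □

REMARK 4.2. Three points of [9] call for a reading.

- For $k=1$ we use the orders $3\kappa$ and $2\kappa$ which appear in the proof there, at equation (97). Definition 5.1 of [9] prints $\gamma+2\kappa$ and $\gamma+\kappa$ instead. By (10), our solution has these orders in $F$. Requiring them in $E$ would only shrink the class in which we prove uniqueness.
- A few semigroup factors are misprinted in the list of Chen relations in [9, Lemma 6.3]. Our (6) is the form used in the proof of [9, Theorem 6.7].
- For $k=2$, the time $T_0$ must depend on $|\psi|_E$, as the scalar equation $\dot y=-y+y^2$ shows. This dependence is implicit in [9, Theorem 6.8] and explicit in [9, Theorem 6.10].

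**5. Application: the stochastic heat equation.** It remains to verify Hypothesis 1 for a Brownian noise. The same argument works for every tree and every $k$.

5.1. *Setting.* On the circle $\mathbb R/\mathbb Z$, let $e_p(\xi)=e^{2\pi ip\xi}$ and $\lambda_p=1+4\pi^2p^2$ for $p\in\mathbb Z$. Let $\mathcal B_\alpha$ be the real Sobolev space with norm $|g|_\alpha^2=\sum_p\lambda_p^{2\alpha}|\hat g_p|^2$. For $\alpha>1/4$, it embeds in the space of continuous functions.

We take $A=\Delta$ or $A=\Delta-\mathrm{Id}$, and $B$ is the pointwise product. In both cases $S$ is a contraction semigroup on every $\mathcal B_\alpha$. Its Fourier multiplier is at most $e^Te^{-t\lambda_p}$ for $t\le T$, so (3) holds with $E=\mathcal B_\eta$, $F=\mathcal B_{-\rho}$ and $\theta=\eta+\rho$. Moreover,

$$|(S_t-\mathrm{Id})g|_\alpha\le t^\varepsilon|g|_{\alpha+\varepsilon},\qquad0\le\varepsilon\le1. \tag{13}$$

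Let $f_0=1$, and let $f_p=\sqrt2\cos(2\pi p\,\cdot)$ and $f_{-p}=\sqrt2\sin(2\pi p\,\cdot)$ for $p\ge1$. Given $\nu>0$, the noise is

$$x_t=\sum_{p\in\mathbb Z}\lambda_p^{-\nu/2}\,W^p_t\,f_p,$$

where the $W^p$ are independent Brownian motions, with completed filtration $(\mathcal F_t)$. Its space covariance is $\sum_p\lambda_p^{-\nu}e_p$, as in [9]. We set $\bar\nu=\nu\wedge\frac12$.

All Hilbert spaces below are separable, and their tensor products are Hilbertian. We write $\mathrm{HS}$ for Hilbert–Schmidt operators and $\|\cdot\|_{m;K}$ for the norm of $L^m(\Omega;K)$. If $Z$ is a progressively measurable process with values in $\mathrm{HS}(H,\mathcal B_0)$, we put

$$\int_s^tS_{tv}\,dx_v\,Z_v=\sum_p\lambda_p^{-\nu/2}\int_s^tS_{tv}(f_pZ_v)\,dW^p_v,$$

in the Itô sense. This is how (4) is understood from now on.

We use two classical facts. The first is the Burkholder–Davis–Gundy inequality [2, Theorem 4.36]: for $m\ge2$ and progressively measurable processes $\Theta^p$ with values in a Hilbert space,

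$$\mathbb E\Big|\sum_p\int_s^t\Theta^p_v\,dW^p_v\Big|^m\le C_m\,\mathbb E\Big(\int_s^t\sum_p|\Theta^p_v|^2\,dv\Big)^{m/2}. \tag{14}$$

The second is Kolmogorov's criterion [12, Theorem I.2.1]: a Hilbert-valued field $U$ on a square has a continuous version if $\mathbb E|U_\omega-U_{\omega'}|^m\le C|\omega-\omega'|^{c}$ for all points $\omega,\omega'$ of the square, with some $m>0$ and $c>2$.

5.2. *Three lemmas.* The first two lemmas estimate the two operations which appear in (4).

LEMMA 5.1. *Let $0<\beta<1/2$, $\alpha+\beta<1/4+\bar\nu/2$ and $m\ge2$. Then*

$$\Big\|\int_s^tS_{tv}\,dx_v\,Z_v\Big\|_{m;\mathrm{HS}(H,\mathcal B_\alpha)}\le C(t-s)^\beta\sup_{s\le v\le t}\|Z_v\|_{m;\mathrm{HS}(H,\mathcal B_0)}.$$

PROOF. Put $c=1-2\alpha-2\beta$. Then $c>0$ and $\bar\nu+c>1/2$. Let $g\in\mathcal B_0$ and $0<t\le T$. The pairs $(f_p,f_{-p})$ and $(e_p,e_{-p})$ differ by a unitary matrix, and $e^{-2t\lambda}\le(t\lambda)^{2\beta-1}$. Hence

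$$\sum_p\lambda_p^{-\nu}|S_t(f_pg)|_\alpha^2=\sum_p\lambda_p^{-\nu}|S_t(e_pg)|_\alpha^2\le Ct^{2\beta-1}\sum_l|\hat g_l|^2\sum_p\lambda_p^{-\bar\nu}\lambda_{p+l}^{-c}.$$

Since $\lambda_p^{-\bar\nu}\lambda_{p+l}^{-c}\le\lambda_p^{-\bar\nu-c}+\lambda_{p+l}^{-\bar\nu-c}$, the last sum is bounded uniformly in $l$. The whole expression is thus at most $Ct^{2\beta-1}|g|_0^2$.

Apply this to the images under $Z_v$ of an orthonormal basis of $H$, and sum. By (14) and Minkowski's inequality, the square of the norm to be estimated is at most

$$C\int_s^t(t-v)^{2\beta-1}\|Z_v\|^2_{m;\mathrm{HS}(H,\mathcal B_0)}\,dv,$$

and the claim follows. □

LEMMA 5.2. *Let $\alpha>1/4$, and let $Z_i:H_i\to\mathcal B_\alpha$ be bounded operators. Then*

$$\|B(Z_1\otimes\cdots\otimes Z_k)\|_{\mathrm{HS}(H_1\otimes\cdots\otimes H_k,\,\mathcal B_0)}\le C\prod_i\|Z_i\|_{H_i\to\mathcal B_\alpha}.$$

PROOF. For each point $\xi$, the linear form $\varphi\mapsto(Z_i\varphi)(\xi)$ has norm at most $C\|Z_i\|$. If $(\varphi^i_j)_j$ is an orthonormal basis of $H_i$, this means that $\sum_j|(Z_i\varphi^i_j)(\xi)|^2\le C^2\|Z_i\|^2$. The square of the Hilbert–Schmidt norm is

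$$\int_0^1\prod_i\sum_j|(Z_i\varphi^i_j)(\xi)|^2\,d\xi,$$

which gives the result. □

The third lemma turns moment bounds into pathwise bounds.

LEMMA 5.3. *Let $c>0$ and $0<\varepsilon\le1$. Let $Y_{ts}$, $0\le s\le t\le T$, be random variables in a Hilbert space $K$ such that, for every $m\ge2$,*

$$\|Y_{ts}\|_{m;K}\le C_m(t-s)^{c+\varepsilon},\qquad\|Y_{t's'}-Y_{ts}\|_{m;K}\le C_m(|t-t'|+|s-s'|)^\varepsilon.$$

*Then $Y$ has a continuous version which almost surely has order $c$.*

PROOF. Set $U_{ts}=(t-s)^{-c}Y_{ts}$ and $U_{tt}=0$. Take two points with $h=t-s\le h'=t'-s'$ and $h'>0$, and let $\ell=|t-t'|+|s-s'|$. The first assumption bounds $\|U_{t's'}-U_{ts}\|_{m;K}$ by $C(h')^{\varepsilon}$. On the other hand,

$$U_{t's'}-U_{ts}=(h')^{-c}(Y_{t's'}-Y_{ts})-\big(1-(h/h')^c\big)U_{ts},$$

and $1-(h/h')^c\le C\ell/h'$. So the same norm is also at most $C(h')^{-c-1}\ell^\varepsilon$. A weighted geometric mean of the two bounds gives $C\ell^{\varepsilon'}$, where $\varepsilon'=\varepsilon^2/(c+1+\varepsilon)$ does not depend on $m$.

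Extend $U$ to the square by symmetry, and take $m>2/\varepsilon'$. By Kolmogorov's criterion, $U$ has a continuous, hence bounded, version. Then $(t-s)^cU_{ts}$ is the required version of $Y$. □

5.3. *The Brownian rough path.*

PROPOSITION 5.4. *Let $\eta>1/4$, $\kappa_0>0$ and $\rho\ge0$ satisfy*

$$\eta+\kappa_0<\tfrac14+\tfrac{\bar\nu}2,\qquad\gamma=\kappa_0+\eta+\rho<\tfrac12.$$

*For every tree $\tau\ne\bullet$, the Itô integral (4) has a continuous version in $\mathrm{HS}(\mathcal B_\eta^{\otimes d(\tau)},\mathcal B_\eta)$. Almost surely, this version satisfies (6), and it satisfies (5) in Hilbert–Schmidt norms with a finite random constant depending on $\tau$.*

PROOF. Choose $\varepsilon>0$ such that

$$\eta-\varepsilon>\tfrac14,\qquad\eta+\kappa_0+2\varepsilon<\tfrac14+\tfrac{\bar\nu}2,\qquad\gamma+\varepsilon<\tfrac12.$$

Set $H_\tau=\mathcal B_\eta^{\otimes d(\tau)}$ and $H^-_\tau=\mathcal B_{\eta-\varepsilon}^{\otimes d(\tau)}$. We prove the proposition by induction on $|\tau|$, together with the following bounds for all $m\ge2$:

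$$\begin{aligned}\|X^\tau_{ts}\|_{m;\mathrm{HS}(H^-_\tau,\mathcal B_{\eta+\varepsilon})}&\le C(t-s)^{|\tau|\kappa_0+\varepsilon},\\ \|X^\tau_{ts}\|_{m;\mathrm{HS}(H^-_\tau,\mathcal B_{-\rho})}&\le C(t-s)^{\theta+|\tau|\kappa_0+\varepsilon}.\end{aligned} \tag{15}$$

Let $\tau=V(\tau_1,\dots,\tau_k)$.

*Step 1: Moments.* Put $Z_v=B(X^{\tau_1}_{vs}\otimes\cdots\otimes X^{\tau_k}_{vs})$. By induction, $Z$ is continuous and adapted on each tensor product of trigonometric functions, which gives the required measurability.

The operator norm of $X^{\tau_i}_{vs}:H^-_{\tau_i}\to\mathcal B_{\eta-\varepsilon}$ is $O((v-s)^{|\tau_i|\kappa_0})$ in every $L^m(\Omega)$. This follows from (15) if $\tau_i\ne\bullet$, and from the contraction property if $\tau_i=\bullet$. By Lemma 5.2 and Hölder's inequality,

$$\|Z_v\|_{m;\mathrm{HS}(H^-_\tau,\mathcal B_0)}\le C(v-s)^{(|\tau|-1)\kappa_0}.$$

Now apply Lemma 5.1 with $(\alpha,\beta)=(\eta+\varepsilon,\kappa_0+\varepsilon)$, and then with $(\alpha,\beta)=(-\rho,\gamma+\varepsilon)$. This gives (15).

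*Step 2: The Chen relation.* Fix $s\le u\le t$ and split the integral (4) at $u$. The part over $[s,u]$ is $S_{tu}X^\tau_{us}$, which is the term $\sigma=\bullet$ of (6).

In the part over $[u,t]$, expand each $X^{\tau_i}_{vs}$ by (6) at the time $u$. The integrand becomes a sum of terms $B(X^{\sigma_1}_{vu}\otimes\cdots\otimes X^{\sigma_k}_{vu})\,Y$. There is one term for each decomposition of $\tau$ with $\sigma=V(\sigma_1,\dots,\sigma_k)$, and $Y$ is the corresponding tensor product of operators taken at $(u,s)$. Since $Y$ is $\mathcal F_u$-measurable, it comes out of the Itô integral, and leaves $X^\sigma_{tu}Y$. Thus (6) holds almost surely for fixed $s,u,t$.

*Step 3: A continuous version.* For $s'\le s\le t\le t'$, relation (6) gives

$$\begin{aligned}X^\tau_{t's}-X^\tau_{ts}&=(S_{t't}-\mathrm{Id})X^\tau_{ts}+\sum_{\sigma\ne\bullet}X^\sigma_{t't}\big(X^{\tau'_1}_{ts}\otimes\cdots\otimes X^{\tau'_d}_{ts}\big),\\ X^\tau_{ts'}-X^\tau_{ts}&=X^\tau_{ts}\big(S_{ss'}^{\otimes d(\tau)}-\mathrm{Id}\big)+\sum_{\sigma\ne\tau}X^\sigma_{ts}\big(X^{\tau'_1}_{ss'}\otimes\cdots\otimes X^{\tau'_d}_{ss'}\big),\end{aligned}$$

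where the sums run over decompositions $\tau=\sigma(\tau'_1,\dots,\tau'_d)$. We estimate these terms in $L^m(\Omega;\mathrm{HS}(H_\tau,\mathcal B_\eta))$.

By (13), the operator $S_{t't}-\mathrm{Id}:\mathcal B_{\eta+\varepsilon}\to\mathcal B_\eta$ has norm at most $(t'-t)^\varepsilon$. By (13) and telescoping, $S_{ss'}^{\otimes d(\tau)}-\mathrm{Id}:H_\tau\to H_\tau^-$ has norm at most $d(\tau)(s-s')^\varepsilon$. Every term of the two sums contains a nontrivial tree over the interval $[t,t']$ or $[s',s]$, respectively. Hence, by (15) and Hölder's inequality, the two differences are $O((t'-t)^\varepsilon)$ and $O((s-s')^\varepsilon)$.

Two arbitrary points $(t,s)$ and $(t',s')$ can be compared through $(t\vee t',s\wedge s')$. Lemma 5.3 therefore applies in $\mathrm{HS}(H_\tau,\mathcal B_\eta)$ with $c=|\tau|\kappa_0$, and in $\mathrm{HS}(H_\tau,\mathcal B_{-\rho})$ with $c=\theta+|\tau|\kappa_0$. The two continuous versions coincide, and they satisfy (5). Finally, (6) holds almost surely for all rational times, and so for all times by continuity. □

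We can now solve the stochastic equation.

THEOREM 5.5. *Let $\nu>0$, $k\ge1$, and let $N$ be an integer with $N\bar\nu>1$. There are $\eta>1/4$, $\rho\ge0$ and $0<\kappa_0<\gamma<1/2$ such that, almost surely, the Itô integrals (4) satisfy Hypothesis 1. On this event, for every $\psi\in\mathcal B_\eta$, the periodic equation*

$$dy_t=\Delta y_t\,dt+y_t^k\,dx_t,\qquad y_0=\psi,$$

*has a unique solution up to a time $T_*>0$, which depends only on $|\psi|_\eta$ and $\|X\|$. For $k=1$ one can take $T_*=T$.*

*If $\nu>1/3$ and $k\in\{1,2\}$, one can take $N=3$. The solution is then the unique solution of (12) in $\mathcal Q$, for any $\kappa\in(0,\kappa_0)$ with $\gamma+3\kappa>1$. This gives Theorems 5.8 and 6.10 of* [9].

PROOF. For a small $\varepsilon>0$, take

$$\eta=\tfrac14+\varepsilon,\qquad\kappa_0=\tfrac{\bar\nu}2-2\varepsilon,\qquad\rho=\tfrac14-\tfrac{\bar\nu}2.$$

Then $\gamma=\frac12-\varepsilon$, and Proposition 5.4 applies. Furthermore,

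$$\gamma+N\kappa_0=\tfrac12+\tfrac{N\bar\nu}2-(2N+1)\varepsilon>1$$

when $\varepsilon$ is small enough. So Hypothesis 1 holds almost surely, and we conclude by Theorem 3.4 and Corollary 4.1. □

REMARK 5.6. For $k=1$, the range $\nu>0$ was obtained earlier in [13], with $N=3$ and less regular initial data. Theorem 5.5 does not contain that result, since our $N$ grows as $\nu$ decreases. Space–time white noise, that is $\nu=0$, is not covered.
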